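\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cd}{\mathfrak{C}_d}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\def\cp{\mathrm{cap}\,}
\def\diam{\mathrm{diam}}

\begin{document}
\title{On the optimality of the ball\\ for capacity and torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the product $\cp(\overline{\Om})T(\Om)^q$ of Newtonian capacity and a power of the torsional rigidity, over open, bounded, convex sets $\Om\subset\R^d$, $d\ge3$, of given measure. It has been conjectured that the ball is a maximiser at the critical exponent $q=1$. We disprove this in high dimensions: there is an absolute constant $c>0$ such that, for all large $d$ and all $1\le q\le1+c$, the supremum is at least $1+c$ times the value for the ball. In contrast, in every dimension the ball is the only maximiser if $q$ is large, and the only minimiser if $q>0$ is small. We also prove that a maximiser exists for $d=4$ and $q=1$.
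\end{abstract}

\section{Introduction and main results}\label{sec1}

Two of the classical isoperimetric inequalities in \cite{PSZ} say that, for given measure, the ball has the least Newtonian capacity and the greatest torsional rigidity. For a product of positive powers of these quantities the two inequalities pull in opposite directions, and symmetrisation does not identify the optimal set. In this paper we ask when the ball is optimal among convex sets.

We first fix notation. Let $d\ge3$, and let $\Cd$ be the collection of non-empty, open, bounded, convex sets in $\R^d$. For $\Om\in\Cd$ we write $|\Om|$, $P(\Om)$, $\diam(\Om)$ and $r(\Om)$ for its measure, perimeter, diameter and inradius, and $\Om^*$ for a ball of the same measure. The open ball with centre $0$ and radius $r$ is $B_r$, and $\omega_d=|B_1|$.

The torsion function $u_\Om\in H^1_0(\Om)$ solves $-\Delta u_\Om=1$, and is extended by $0$ outside $\Om$. The torsional rigidity is
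\begin{equation}\label{e1}
T(\Om)=\int u_\Om=\max_{f\in H_0^1(\Om)}\Big(2\int f-\int|Df|^2\Big)
=\max_{f\in H_0^1(\Om)\setminus\{0\}}\frac{(\int f)^2}{\int|Df|^2}.
\end{equation}
The Newtonian capacity of a compact set $K$ is
\begin{equation}\label{e2}
\cp(K)=\inf\Big\{\int_{\R^d}|Df|^2\ :\ f\in C_0^\infty(\R^d),\ f\ge1\text{ near }K\Big\}.
\end{equation}
Both are increasing set functions, homogeneous of degrees $d+2$ and $d-2$ respectively. Hence both are continuous on $\Cd$ for the Hausdorff distance. For the unit ball,
$$T(B_1)=\frac{\omega_d}{d(d+2)},\qquad \kappa_d:=\cp(\overline{B_1})=d(d-2)\omega_d.$$
By John's theorem \cite{J}, each $\Om\in\Cd$ satisfies, after a rigid motion,
\begin{equation}\label{e3}
E(a/d)\subset\Om\subset E(a),\qquad E(a)=\Big\{x\in\R^d\ :\ \sum_{i=1}^d x_i^2/a_i^2<1\Big\},
\end{equation}
for some $a_1\ge\dots\ge a_d>0$.

Van den Berg and Buttazzo \cite{vdBB} introduced the scaling invariant functional
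$$G_q(\Om)=\frac{\cp(\overline{\Om})T(\Om)^q}{|\Om|^{1+q+2(q-1)/d}}.$$
Note that $G_1(B_1)=(d-2)/(d+2)$. The deficits
$$\delta_C(\Om)=\log\frac{\cp(\overline{\Om})}{\cp(\overline{\Om^*})},\qquad
\delta_T(\Om)=\log\frac{T(\Om^*)}{T(\Om)}$$
are strictly positive unless $\Om\in\Cd$ is a ball, and
\begin{equation}\label{e4}
\log\frac{G_q(\Om)}{G_q(B_1)}=\delta_C(\Om)-q\,\delta_T(\Om).
\end{equation}

By Theorems 2 and 3 in \cite{vdBB}, $G_q$ has a finite supremum over $\Cd$ exactly when $q\ge1$, and a positive infimum exactly when $q\le(d-2)/(2d-2)$. Maximisers were obtained there for $q>1$, and for $q=1$, $d=3$. Existence for $q=1$, $d\ge4$ was left open, and no optimal set was identified for any $q>0$.

Van den Berg and Malchiodi \cite{vdBM} proved that the ball maximises $G_1$ among ellipsoids. At the end of Section 2 of their paper they state the conjecture that, for all $d\ge3$,
\begin{equation}\label{e5}
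G_1(\Om)\le G_1(B_1),\qquad\Om\in\Cd.
\end{equation}
By \eqref{e4} this would make the ball a maximiser for every $q\ge1$. For $d=4$ they showed that a maximising sequence can elongate in at most one direction, which does not settle existence. The ball is known to be a maximiser when a sufficiently large power of the perimeter is put in the denominator \cite{vdB,vdBG}. For the planar problem with logarithmic capacity, Ziener \cite{Z} recently proved existence at the critical exponent.

The best upper bound known to us comes from multiplying the two inequalities
$$\cp(\overline{\Om})\le\frac{d-2}{d}\,\frac{P(\Om)^2}{|\Om|},\qquad
T(\Om)\le\frac{2d^2}{(d+1)(d+2)}\,\frac{|\Om|^3}{P(\Om)^2}.$$
The first is in \cite{vdB}, and the second is the higher-dimensional Makai inequality \cite{AGS,PP}. Together with \eqref{e4} they give
\begin{equation}\label{e6}
\sup\{G_q(\Om)\ :\ \Om\in\Cd\}\le\frac{2d}{d+1}\,G_q(B_1),\qquad q\ge1.
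\end{equation}

Our first result is that \eqref{e5} is false for large $d$. Moreover, the factor in \eqref{e6} cannot be replaced by one which tends to $1$ as $d\to\infty$.

\begin{theorem}\label{the1}
There are absolute constants $c>0$ and $d_0$ such that the following hold for all $d\ge d_0$.
\begin{enumerate}
\item[\textup{(i)}] There is a set $\Om\in\Cd$ with smooth boundary such that $B_{e^{-1/d}}\subset\Om\subset B_{e^{1/d}}$, and
$$G_1(\Om)\ge\big(1+c\,d^{-3/2}\big)G_1(B_1).$$
\item[\textup{(ii)}] If $1\le q\le1+c$, then
$$\sup\{G_q(\Om)\ :\ \Om\in\Cd\}\ge(1+c)\,G_q(B_1).$$
\end{enumerate}
\end{theorem}

The next result gives the sharp form of Theorem 2(ii) in \cite{vdBB} for large $q$, and of Theorem 3(ii) in \cite{vdBB} for small $q$.

\begin{theorem}\label{the2}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(i)}] If $\Om_n\in\Cd$ are not balls, and converge to a ball in the Hausdorff distance, then
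$$\lim_{n\to\infty}\frac{\delta_C(\Om_n)}{\delta_T(\Om_n)}=\frac{d-2}{d+2}.$$
\item[\textup{(ii)}] There is $q^+_d\in[1,\infty)$ such that
$$\sup\{G_q(\Om)\ :\ \Om\in\Cd\}=G_q(B_1)$$
if and only if $q\ge q_d^+$. For $q>q_d^+$ every maximiser is a ball.
\item[\textup{(iii)}] There is $q^-_d>0$ such that
$$\inf\{G_q(\Om)\ :\ \Om\in\Cd\}=G_q(B_1)$$
if and only if $q\le q_d^-$. For $q<q_d^-$ every minimiser is a ball.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{the3}
If $d=4$, then $G_1$ has a maximiser in $\mathfrak{C}_4$. Moreover, $\diam(\Om^+)/r(\Om^+)$ is bounded uniformly over all maximisers $\Om^+$.
\end{theorem}

By Theorem \ref{the2}(i), the ball is a local maximiser of $G_1$ in every dimension. So Theorem \ref{the1} cannot be seen from the second variation. The reason for it is that the ratio $(d-2)/(d+2)$ tends to $1$. The second variations of capacity and torsion then nearly cancel, and the third variation can take over before convexity is lost.

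Several questions remain. We have not computed $d_0$, and \eqref{e5} is undecided in low dimensions, including $d=3$. Theorem \ref{the1} gives $q_d^+>1+c$ for $d\ge d_0$, but our proof that $q_d^+<\infty$ and $q_d^->0$ uses compactness, and gives no explicit bounds. We do not settle the existence of a maximiser for $q=1$, $d\ge5$, or of a minimiser for $q=(d-2)/(2d-2)$.

Theorems \ref{the1}, \ref{the2} and \ref{the3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}. The method of expanding a functional on nearly spherical sets follows Fuglede \cite{F}. The second variations of torsion and capacity at the ball are known, see \cite{BDV,DMM}, and see \cite{Pr} for related stability results among convex sets. The analogue of Theorem \ref{the2}(ii) with the first Dirichlet eigenvalue in place of capacity was studied in \cite{BBG,BLNP}. Thin cones, which we use for Theorem \ref{the1}(ii), appear as test sets for torsion and perimeter in \cite{BBP}.

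\section{Proof of Theorem \ref{the1}}\label{sec2}

Let $\Sp$ be the unit sphere in $\R^d$. We write $\av{\cdot}$ for the average over $\Sp$, and $\|\cdot\|_p$ for the corresponding $L^p$ norms. The gradient, Hessian and Laplacian on $\Sp$ are $\nabla$, $\nabla^2$ and $\Delta_{\Sp}$. Let $\Lambda$ be the Dirichlet-to-Neumann operator of $B_1$. It multiplies spherical harmonics of degree $l$ by $l$, so that
\begin{equation}\label{e7}
\Lambda^2+(d-2)\Lambda=-\Delta_{\Sp}.
\end{equation}
For $\vf:\Sp\to\R$ we put
$$\Om_\vf=\{r\theta\ :\ \theta\in\Sp,\ 0\le r<e^{\vf(\theta)}\}.$$
In this section $\nu=(d-2)/2$. All constants $C$, and all implied constants, are independent of $d$ unless stated otherwise.

We begin with a third order expansion whose remainder is uniform in the dimension.

\begin{lemma}\label{lem1}
Let $\vf\in C^\infty(\Sp)$ satisfy $\av{\vf}=0$, $d\|\vf\|_\infty\le1$ and $\|\nabla\vf\|_\infty\le1$. Put $N=d\|\vf\|_8+\|\nabla\vf\|_\infty$. Then, with an absolute implied constant,
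\begin{align}\label{e8}
\log\frac{G_1(\Om_\vf)}{G_1(B_1)}={}&-4\av{\vf(\Lambda-1)\vf}-4d\av{\vf^2(\Lambda-1)\vf}\nonumber\\
&+d\av{2\vf(\Lambda\vf)^2-\vf^2\Lambda^2\vf}+O(N^4).
\end{align}
\end{lemma}

\begin{proof}
For $|t|\le1$ let
$$\mathsf T(t)=\frac{T(\Om_{t\vf})}{T(B_1)},\qquad
\mathsf C(t)=\frac{\cp(\overline{\Om_{t\vf}})}{\kappa_d},\qquad
\mathsf V(t)=\frac{|\Om_{t\vf}|}{\omega_d}=\av{e^{dt\vf}}.$$
By inclusion, these functions take values in $[e^{-5/3},e^{5/3}]$.

\smallskip\noindent\emph{Step 1: the remainder.} We claim that their $j$-th derivatives are $O(N^j)$ for $1\le j\le4$. This is clear for $\mathsf V$. For the other two, use the coordinates $x=e^{z+t\vf(\theta)}\theta$, and write $f=|x|^{-\nu}g(z,\theta)$. Define
$$A_t^\pm(g)=\int_{\pm z>0}\av{g_z^2+|\nabla g-tg_z\nabla\vf|^2+\nu^2g^2}\,dz,$$
$$\ell_t(g)=\int_{z<0}\av{e^{(\nu+2)(z+t\vf)}g}\,dz,\qquad e_t=e^{\nu(t\vf-z)}.$$
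Let $H^\pm$ be the space $H_0^1(\{\pm z>0\}\times\Sp)$. After integrating the cross term $-2\nu gg_z$, the variational formulae for torsion and capacity become
\begin{align}
\frac{\mathsf T(t)}{d^2(d+2)}&=\max_{g\in H^-}\big(2\ell_t(g)-A^-_t(g)\big),\label{e9}\\
(d-2)\mathsf C(t)&=\nu\av{e^{2\nu t\vf}}+\min_{g\in H^+}A_t^+(e_t+g).\label{e10}
\end{align}
We measure functions in the norms $(A_0^\pm)^{1/2}$, and use the symbol $A_t^\pm$ also for the associated bilinear form and operator on $H^\pm$. Since $|\nabla\vf|\le1$, we have $\frac13A_0^\pm\le A_t^\pm\le3A_0^\pm$. The $j$-th derivative of $A_t^\pm$ in $t$ has norm $O(N^j)$, and hence so has that of $(A_t^\pm)^{-1}$. Differentiation in $t$ multiplies the integrand of $\ell_t$ by $(\nu+2)\vf$, and multiplies $e_t$ by $\nu\vf$. Using $\nu^2\int\av{g^2}dz\le A_0^-(g)$, and integrating the exponentials in $z$, we find
$$\|\partial_t^j\ell_t\|=O(N^jd^{-3/2}),\qquad\|\partial_t^je_t\|=O(N^jd^{1/2}),\qquad0\le j\le4.$$
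The maximum in \eqref{e9} equals $\ell_t\big((A_t^-)^{-1}\ell_t\big)$. The minimum in \eqref{e10} equals $A_t^+(e_t)-m_t\big((A_t^+)^{-1}m_t\big)$, where $m_t=A_t^+(e_t,\cdot)$. The claim now follows from Leibniz' rule.

Consequently the fourth derivative of $\log(\mathsf T\mathsf C\mathsf V^{-2})$ is $O(N^4)$ on $[-1,1]$. It remains to find its cubic Taylor polynomial at $0$.

\smallskip\noindent\emph{Step 2: the coefficients.} In this step $d$ and $\vf$ are fixed, $t\to0$, and implied constants may depend on both. The domains are smooth, so the solutions below depend smoothly on $t$, and Hadamard's formulae apply (Chapter 5 in \cite{HP}). Let $\rho=\log|x|$.

Write the torsion function of $\Om_{t\vf}$ as $u=(1-|x|^2+2w)/(2d)$. Then $w$ is harmonic, and equals $(e^{2t\vf}-1)/2$ at $\rho=t\vf$. Hence $w=tw_1+t^2w_2+O(t^3)$, where on $\Sp$
$$w_1=\vf,\qquad w_2=\vf^2-\vf\Lambda\vf,$$
and $\partial_\rho$ acts on $w_1,w_2$ as $\Lambda$. On $\partial\Om_{t\vf}$ we get $-d\,u_\rho=e^{2t\vf}(1+X)$, with
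$$X=-e^{-2t\vf}w_\rho=-t\Lambda\vf+t^2\big(\Lambda(\vf\Lambda\vf)-\vf\Lambda^2\vf-\Lambda(\vf^2)+2\vf\Lambda\vf\big)+O(t^3).$$
Similarly, write the equilibrium potential as $v=|x|^{-2\nu}(1+2\nu\tilde w)$. Then $\tilde w=t\tilde w_1+t^2\tilde w_2+O(t^3)$, where on $\Sp$
$$\tilde w_1=\vf,\qquad\tilde w_2=\nu\vf^2+\vf\Lambda\vf,$$
and $\partial_\rho$ acts on $\tilde w_1,\tilde w_2$ as $-\Lambda$. On $\partial\Om_{t\vf}$ we get $-v_\rho=(d-2)(1+Y)$, with
$$Y=-e^{-2\nu t\vf}\tilde w_\rho=t\Lambda\vf+t^2\big(\Lambda(\vf\Lambda\vf)-\vf\Lambda^2\vf+\nu\Lambda(\vf^2)-2\nu\vf\Lambda\vf\big)+O(t^3).$$
The derivatives of torsion and capacity are the boundary integrals of $|Du|^2$ and $|Dv|^2$ against the normal velocity. That is,
\begin{align*}
\mathsf T'(t)&=(d+2)\av{\vf e^{(d+2)t\vf}(1+X)^2(1+t^2|\nabla\vf|^2)},\\
\mathsf C'(t)&=(d-2)\av{\vf e^{(d-2)t\vf}(1+Y)^2(1+t^2|\nabla\vf|^2)}.
\end{align*}
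Put $R_2=\av{\vf\Lambda\vf}$, $R_3=\av{\vf^2\Lambda\vf}$, and $H=\av{2\vf(\Lambda\vf)^2-\vf^2\Lambda^2\vf}$. By \eqref{e7},
$$2\av{\vf|\nabla\vf|^2}=\av{\vf^2\Lambda^2\vf}+(d-2)R_3.$$
Using this and the symmetry of $\Lambda$, and integrating in $t$, we obtain
\begin{align*}
\mathsf T(t)&=\av{e^{(d+2)t\vf}}+(d+2)\Big(-t^2R_2+\frac{t^3}2\big(H-(d+2)R_3\big)\Big)+O(t^4),\\
\mathsf C(t)&=\av{e^{(d-2)t\vf}}+(d-2)\Big(t^2R_2+\frac{t^3}2\big(H+(d-2)R_3\big)\Big)+O(t^4).
\end{align*}
Since $\av{\vf}=0$ there are no linear terms, and so
$$\log(\mathsf T\mathsf C\mathsf V^{-2})=4t^2\big(\av{\vf^2}-R_2\big)+d\,t^3\big(H-4R_3+4\av{\vf^3}\big)+O(t^4).$$
Taylor's theorem and Step 1 give \eqref{e8}.
\end{proof}

Let
$$M=d^{-1}\Lambda,\qquad Q(g)=\av{g^2M^2g-2g(Mg)^2}.$$
The third term on the right-hand side of \eqref{e8} is $-d^3Q(\vf)$. Note that $Q$ is unchanged when a constant is added to $g$. We need a function on which $Q$ is positive, and whose Hessian satisfies a one-sided bound.

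\begin{lemma}\label{lem2}
There are constants $c_1,C>0$ such that for all large $d$ there is $\psi\in C^\infty(\Sp)$ with $\av{\psi}=0$, $Q(\psi)\ge c_1$, and
\begin{equation}\label{e11}
\|\psi\|_8+\|M\psi\|_2\le C,\quad\|\psi\|_\infty\le Cd^{1/2},\quad\|\nabla\psi\|_\infty\le Cd,\quad\nabla^2\psi\ge-Cd^{3/2}I.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in\Sp$ let $x=d\cdot\theta$, a point on the sphere of radius $d$. For $k=1,2$ define
$$F_k(x)=\Big(\frac2d\Big)^{1/2}\sum_{n=1}^d\cos(kx_n),\qquad f_k(\theta)=F_k(d\cdot\theta).$$
As functions on $\R^d$, the $F_k$ satisfy
\begin{equation}\label{e12}
-\Delta F_k=k^2F_k,\quad|F_k|\le Cd^{1/2},\quad|DF_k|\le C,\quad\|D^2F_k\|_{\rm op}\le Cd^{-1/2}.
\end{equation}
For families of functions on $\Sp$ indexed by $d$, we say that $g$ is \emph{moderate} if $\sup_d\|g\|_p<\infty$ for every $p<\infty$. We write $g\approx h$ if $\|g-h\|_p\to0$ as $d\to\infty$ for every $p<\infty$. If $g-h$ is moderate, then by interpolation it suffices to check this for $p=2$.

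\smallskip\noindent\emph{Step 1: the distribution of $(f_1,f_2)$.} Let $j_\nu(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$, where $J_\nu$ is the Bessel function. For $\xi\in\R^d$ and $m\ne n$,
\begin{equation}\label{e13}
\av{e^{i\xi\cdot x}}=j_\nu(d|\xi|),\qquad
\av{x_mx_ne^{i\xi\cdot x}}=-\frac{d^3\xi_m\xi_n}{d+2}\,j_{\nu+2}(d|\xi|).
\end{equation}
Since $|J_\nu|,|J_{\nu+2}|\le1$, Stirling's formula shows that both averages are $O(e^{-d/3})$, uniformly in $\xi\in\Z^d\setminus\{0\}$.

A fixed joint moment of $(f_1,f_2)$ is a combination, with bounded coefficients, of polynomially many terms $\av{e^{i\xi\cdot x}}$, $\xi\in\Z^d$. It therefore changes by $o(1)$ if the $x_n$ are replaced by independent uniform variables on $[0,2\pi]$. By the central limit theorem, all joint moments converge to those of a pair $(Z_1,Z_2)$ of independent standard normal variables. In particular $f_1,f_2$ are moderate, and
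\begin{equation}\label{e14}
\av{\Phi(f_1,f_2)}\to\mathbb E\,\Phi(Z_1,Z_2)
\end{equation}
for every continuous $\Phi$ of polynomial growth.

\smallskip\noindent\emph{Step 2: approximate eigenfunctions.} Let $L=-d^{-2}\Delta_{\Sp}$. We have
$$\theta\cdot DF_k=-2^{1/2}k\,d^{-3/2}\sum_{n=1}^dx_n\sin(kx_n).$$
By \eqref{e13} and $\av{x_n^2}=d$, the mean square of this bounded function is $O(d^{-1})$. Hence $\theta\cdot DF_k\approx0$, and by \eqref{e12},
$$Lf_k=-\Delta F_k+D^2F_k(\theta,\theta)+(1-d^{-1})\,\theta\cdot DF_k\approx k^2f_k.$$
For $i,j\in\{1,2\}$, \eqref{e13} also gives
$$d^{-2}\nabla f_i\cdot\nabla f_j\approx DF_i\cdot DF_j=\frac{ij}d\sum_{n=1}^d\big(\cos((i-j)x_n)-\cos((i+j)x_n)\big)\approx i^2\delta_{ij}.$$
So the functions $h_{ij}=f_if_j-\delta_{ij}$ satisfy $Lh_{ij}\approx(i^2+j^2)h_{ij}$.

Let $b=\nu/d\in[\frac16,\frac12]$. By \eqref{e7} we have $M^2=L-2bM$, and
$$M=(L+b^2)^{1/2}-b=(4\pi)^{-1/2}\int_0^\infty(1-e^{-rL})\,e^{-b^2r}r^{-3/2}\,dr.$$
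Since $\|g-e^{-rL}g\|_p\le\min\{2\|g\|_p,r\|Lg\|_p\}$, the functions $Mg$ and $M^2g$ are moderate whenever $g$ and $Lg$ are. The functions $s\mapsto(s+b^2)^{1/2}-b$ are $3$-Lipschitz on $[0,\infty)$, and converge as $d\to\infty$ to
$$\lambda(s)=\big(s+\tfrac14\big)^{1/2}-\tfrac12.$$
By the spectral theorem it follows that, if $g$ is moderate and $Lg\approx sg$, then $Mg\approx\lambda(s)g$ and $M^2g\approx\lambda(s)^2g$. Put $\lambda_i=\lambda(i^2)$ and $\lambda_{ij}=\lambda(i^2+j^2)$. We have shown that
\begin{equation}\label{e15}
M^nf_i\approx\lambda_i^nf_i,\qquad M^nh_{ij}\approx\lambda_{ij}^nh_{ij},\qquad n=1,2.
\end{equation}

\smallskip\noindent\emph{Step 3: the choice of $\psi$.} Let $(v_1,v_2)=(\lambda_2,-\lambda_1)$, let $W(s)=(1+s^2)^{1/2}$, and put
$$g=v_1f_1+v_2f_2,\qquad w=W(f_1+f_2).$$
Since $W'$ and $W''$ are bounded, $w$ and $Lw$ are moderate. Hence $Q(g+\tau w)$ is a cubic polynomial in $\tau$ whose coefficients are bounded in $d$. Its constant term $Q(g)$ tends to $0$ by \eqref{e14} and \eqref{e15}, because all third moments of $(Z_1,Z_2)$ vanish. The coefficient of $\tau$ is
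$$Q_1=\av{2wgM^2g-2w(Mg)^2+g^2M^2w-4g(Mg)(Mw)}.$$
The operator $M$ is symmetric, and vanishes on constants. So \eqref{e15} gives
\begin{align*}
Q_1&=\sum_{i,j}v_iv_j\big((\lambda_i-\lambda_j)^2+\lambda_{ij}^2-2(\lambda_i+\lambda_j)\lambda_{ij}\big)\av{wh_{ij}}+o(1)\\
&=\sum_{i,j}v_iv_j\big(\gamma_{ij}^2-4\lambda_i\lambda_j\big)\av{wh_{ij}}+o(1),
\end{align*}
where $\gamma_{ij}=\lambda_i+\lambda_j-\lambda_{ij}$. By \eqref{e14} and Gaussian integration by parts, each $\av{wh_{ij}}$ converges to the same number $\mathbb E\,W''(Z_1+Z_2)>0$. Since $v_1\lambda_1+v_2\lambda_2=0$, we conclude that
$$\lim_{d\to\infty}Q_1=\mathbb E\,W''(Z_1+Z_2)\sum_{i,j}v_iv_j\gamma_{ij}^2.$$
Now
$$\gamma_{11}=\sqrt5-2>0.23,\qquad\gamma_{22}=\sqrt{17}-\tfrac12(\sqrt{33}+1)>0.75,$$
$$0<\gamma_{12}=\tfrac12(\sqrt5+\sqrt{17}-\sqrt{21}-1)<0.39.$$
Thus $\gamma_{11}\gamma_{22}>\gamma_{12}^2$, the matrix $(\gamma_{ij}^2)$ is positive definite, and $\lim Q_1>0$. We can therefore fix $\tau>0$, independent of $d$, with $\liminf_{d\to\infty}Q(g+\tau w)>0$.

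Let $\psi=g+\tau w-\av{g+\tau w}$. The first three bounds in \eqref{e11} follow from Step 2 and \eqref{e12}. Up to an additive constant $\psi(\theta)=\Psi(d\cdot\theta)$, where
$$\Psi=v_1F_1+v_2F_2+\tau W(F_1+F_2).$$
Since $\tau W''\ge0$ and $|W'|\le1$, \eqref{e12} gives $D^2\Psi\ge-Cd^{-1/2}I$ and $|D\Psi|\le C$. Hence
$$\nabla^2\psi=d^2\,D^2\Psi|_{\theta^\perp}-d\,(\theta\cdot D\Psi)I\ge-Cd^{3/2}I,$$
which is the last bound in \eqref{e11}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}]
To prove (i), take $\psi$ from Lemma \ref{lem2}, and let
$$\vf=-\eta\,d^{-3/2}\psi.$$
By \eqref{e11} we can fix $\eta>0$, independent of $d$, so that $\vf$ satisfies the hypotheses of Lemma \ref{lem1}, and $\nabla^2\vf\le\frac12I$. In particular $B_{e^{-1/d}}\subset\Om_\vf\subset B_{e^{1/d}}$. The gauge of $\Om_\vf$ is $|x|e^{-\vf(x/|x|)}$. Its Hessian at $\theta\in\Sp$ annihilates $\theta$, and on $\theta^\perp$ equals
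$$e^{-\vf}\big(I-\nabla^2\vf+\nabla\vf\otimes\nabla\vf\big)>0.$$
So $\Om_\vf$ is convex.

By \eqref{e11} we have $N=O(d^{-1/2})$, and the first two terms on the right-hand side of \eqref{e8} are $O(d^{-2})$ and $O(d^{-5/2})$. Therefore
$$\log\frac{G_1(\Om_\vf)}{G_1(B_1)}=\eta^3d^{-3/2}Q(\psi)+O(d^{-2})\ge\tfrac12\eta^3c_1d^{-3/2}$$
for all large $d$. This proves (i).

To prove (ii), we use (i) in a single dimension $k$. Since
$$\frac{(k+1)(k+2)}{k(k-1)}\cdot\frac{k-2}{k+2}=1-\frac2{k(k-1)},$$
and the gain in (i) is of order $k^{-3/2}$, we can fix $k$, and $U\in\mathfrak C_k$ containing $0$, such that
$$m:=\frac{(k+1)(k+2)}{k(k-1)}\,G_1(U)>1.$$
Let $J=T(U)^{-1}\int_U(2u_U-y\cdot Du_U)^2\,dy$. Fix $\vps>0$ such that $\vps U$ lies in the unit ball of $\R^k$, and $m':=m/(1+J\vps^2)>1$. For $d>k$ consider the convex set
$$\Om=\big\{(y,z)\in\R^k\times\R^{d-k}\ :\ |z|<1,\ y\in h(z)U\big\},\qquad h(z)=\vps(1-|z|),$$
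and put
$$I_p=\int_{|z|<1}h(z)^p\,dz=\omega_{d-k}\,\vps^p\,\frac{p!\,(d-k)!}{(p+d-k)!}.$$
Then $|\Om|=I_k|U|$. Dropping the $z$-derivatives in \eqref{e2} gives
$$\cp(\overline\Om)\ge I_{k-2}\,\cp(\overline U).$$
The function $f(y,z)=h(z)^2u_U(y/h(z))$ belongs to $H_0^1(\Om)$, and satisfies
$$\int f=I_{k+2}T(U),\qquad\int|Df|^2=(1+J\vps^2)I_{k+2}T(U).$$
By \eqref{e1} we get $T(\Om)\ge I_{k+2}T(U)/(1+J\vps^2)$. Hence
$$G_1(\Om)\ge\frac{I_{k-2}I_{k+2}}{I_k^2}\,\frac{G_1(U)}{1+J\vps^2}
=m'\frac{d(d-1)}{(d+1)(d+2)}\ge m'\,\frac{d-2}{d+2}=m'G_1(B_1).$$
Furthermore $\Om\subset B_1$, and so $T(\Om^*)\le|\Om|/(d(d+2))$, whereas
$$\frac{T(\Om)}{|\Om|}\ge\frac{\vps^2(k+1)(k+2)}{(d+1)(d+2)}\,\frac{T(U)}{(1+J\vps^2)|U|}.$$
Thus $\delta_T(\Om)\le C$ for all $d>k$. By \eqref{e4},
$$G_q(\Om)\ge m'e^{-C(q-1)}G_q(B_1),\qquad q\ge1.$$
This proves (ii), after decreasing $c$ and increasing $d_0$.
\end{proof}

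\section{Proof of Theorem \ref{the2}}\label{sec3}

\begin{proof}
We keep the notation $\av{\cdot}$, $\Lambda$ and $\Om_\vf$, but now $d$ is fixed and constants may depend on it.

To prove (i) we drop the index $n$. After a translation and a homothety, $\Om=\Om_\vf$ has barycentre $0$, $\av{\vf}=0$, and $\|\vf\|_\infty\to0$. By convexity, every supporting hyperplane has distance at least $e^{-\|\vf\|_\infty}$ from $0$. This gives $(1+|\nabla\vf|^2)^{1/2}\le e^{2\|\vf\|_\infty}$ almost everywhere, and so $\|\nabla\vf\|_\infty\to0$. Hence the map $x\mapsto e^{\vf(x/|x|)}x$, which takes $B_1$ onto $\Om$, changes all Dirichlet integrals by a factor $1+o(1)$.

Let $\mathcal E(g)=\av{g\Lambda g}$, and $\mathcal V(g)=\av{g^2}-\av{g}^2$. We write $\mathcal E=\mathcal E(\vf)$ and $\mathcal V=\mathcal V(\vf)$, so that $0<\mathcal V\le\mathcal E\to0$. By Poisson's formula, $\mathcal E(g)$ is a constant multiple of
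$$\int_{\Sp}\int_{\Sp}\frac{(g(\theta)-g(\theta'))^2}{|\theta-\theta'|^d}\,d\theta\,d\theta'.$$
The same holds for $\mathcal V(g)$ with the denominator omitted. It follows that, for fixed $p\in\R$,
\begin{equation}\label{e16}
\mathcal E(e^{p\vf})=(p^2+o(1))\mathcal E,\quad\mathcal V(e^{p\vf})=(p^2+o(1))\mathcal V,\quad\av{e^{p\vf}}=1+\big(\tfrac12p^2+o(1)\big)\mathcal V.
\end{equation}

The function $w=u_\Om+|x|^2/(2d)$ is harmonic in $\Om$. So $Dw$ is orthogonal to $Du_\Om$, and
$$T(\Om)=d^{-2}\int_\Om|x|^2-\int_\Om|Dw|^2.$$
Moreover $w$ has the least Dirichlet integral among functions with boundary values $e^{2\vf}/(2d)$. In $B_1$ the least Dirichlet integral with boundary values $g$ is $d\omega_d\mathcal E(g)$. Hence, by \eqref{e16},
\begin{equation}\label{e17}
\frac{T(\Om)}{T(B_1)}=\av{e^{(d+2)\vf}}-(d+2+o(1))\mathcal E.
\end{equation}

Next let $v$ be the equilibrium potential of $\overline\Om$, and let $\Gamma=|x|^{2-d}$. Then $\int_{\R^d\setminus\Om}D\Gamma\cdot Dv=\kappa_d$. So, with $\tilde w=\Gamma-\kappa_dv/\cp(\overline\Om)$, the field $D\tilde w$ is orthogonal to $Dv$ on $\R^d\setminus\Om$, and
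$$\kappa_d\av{e^{(2-d)\vf}}=\int_{\R^d\setminus\Om}|D\Gamma|^2=\frac{\kappa_d^2}{\cp(\overline\Om)}+\int_{\R^d\setminus\Om}|D\tilde w|^2.$$
By the same orthogonality, $\tilde w$ has the least Dirichlet integral among functions which vanish at infinity, and whose boundary values differ from $e^{(2-d)\vf}$ by a constant. Outside $B_1$, the corresponding minimum for boundary values $g$ is $d\omega_d(\mathcal E(g)+(d-2)\mathcal V(g))$. Hence
\begin{equation}\label{e18}
\frac{\kappa_d}{\cp(\overline\Om)}=\av{e^{(2-d)\vf}}-(d-2+o(1))\big(\mathcal E+(d-2)\mathcal V\big).
\end{equation}
From \eqref{e16}--\eqref{e18} and $|\Om|=\omega_d\av{e^{d\vf}}$ we obtain
$$\delta_T(\Om)=(d+2)(\mathcal E-\mathcal V)+o(\mathcal E),\qquad\delta_C(\Om)=(d-2)(\mathcal E-\mathcal V)+o(\mathcal E).$$
The barycentre condition $\av{\theta e^{(d+1)\vf}}=0$ gives $|\av{\theta\vf}|=O(\mathcal V)$. Expanding $\vf$ in spherical harmonics, we get $\mathcal E\ge(2-o(1))\mathcal V$. Thus $\mathcal E-\mathcal V\ge(\frac12-o(1))\mathcal E$, and (i) follows.

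To prove (ii) and (iii), let $q_d^+$ and $q_d^-$ be the supremum and the infimum of $\delta_C/\delta_T$ over the elements of $\Cd$ which are not balls. Since $G_q$ is unbounded for $q<1$, we have $q_d^+\ge1$. By \eqref{e4} it remains to show that $q_d^+<\infty$ and $q_d^->0$. So we take any sequence $(\Om_n)$ of such sets, and show that $\delta_C(\Om_n)/\delta_T(\Om_n)$ has a limit point in $(0,\infty)$.

Theorems 2(ii) and 3(ii) in \cite{vdBB}, applied at the two critical exponents, give
$$\frac{d-2}{2(d-1)}\,\delta_T-C\le\delta_C\le\delta_T+C\quad\text{on }\Cd.$$
This settles the case where $(\delta_T(\Om_n))$ is unbounded. Suppose now that it is bounded. By \eqref{e3}, and since $T(E(a))\le a_d^2|E(a)|$, every $\Om\in\Cd$ satisfies
$$e^{-\delta_T(\Om)}\le Ca_d^2\Big(\prod_{i=1}^da_i\Big)^{-2/d}\le C\Big(\frac{a_d}{a_1}\Big)^{2/d}.$$
So $a_1/a_d$ is bounded along the sequence. By Blaschke's selection theorem a subsequence converges, after translations and homotheties, to some $\Om\in\Cd$. If $\Om$ is a ball, we apply (i). If not, the ratio converges to $\delta_C(\Om)/\delta_T(\Om)\in(0,\infty)$.
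\end{proof}

Part (i) also answers a question raised after the proof of Theorem 3 in \cite{vdBM}: for $d\ge4$ there is $\vps>0$ such that \eqref{e5} holds for every $\Om\in\Cd$ contained in an ellipsoid of measure at most $(1+\vps)|\Om|$. Otherwise there would be $\Om_n\subset E_n$, with $E_n$ ellipsoids, $|E_n|/|\Om_n|\to1$, and $G_1(\Om_n)>G_1(B_1)$. Then $\liminf G_1(E_n)\ge G_1(B_1)$. By Theorem 2(i),(iii) in \cite{vdBM}, the $E_n$ converge to a ball after translations and homotheties. So do the $\Om_n$, and this contradicts (i).

\section{Proof of Theorem \ref{the3}}\label{sec4}

We show that the limiting value of $G_1$ along an elongating sequence is always exceeded by a set of finite length.

Write the points of $\R^4$ as $(s,y)\in\R\times\R^3$. For $K\in\mathfrak C_4$ let $(\alpha,\beta)$ be its projection onto the $s$-axis, and let $K_s\subset\R^3$ be its sections. Put
$$\mathfrak c(s)=\cp(\overline{K_s}),\qquad\mathfrak t(s)=T(K_s),$$
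both computed in $\R^3$. These functions are bounded, are continuous on $(\alpha,\beta)$, and vanish elsewhere. Define
$$C_0=\int\mathfrak c,\qquad T_0=\int\mathfrak t,\qquad G^0(K)=\frac{C_0T_0}{|K|^2},\qquad K^\vps=\{(s,y)\ :\ (\vps s,y)\in K\}.$$

\begin{lemma}\label{lem3}
Let $K\in\mathfrak C_4$. Then
\begin{enumerate}
\item[\textup{(i)}] $\limsup_{\vps\downarrow0}G_1(K^\vps)\le G^0(K)$,
\item[\textup{(ii)}] $G_1(K^\vps)>G^0(K)$ for all sufficiently small $\vps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof depend on $K$ only. Let $C_\vps=\vps\,\cp(\overline{K^\vps})$ and $T_\vps=\vps T(K^\vps)$, so that $G_1(K^\vps)=C_\vps T_\vps/|K|^2$. By a change of variables, $T_\vps$ and $C_\vps$ are given by \eqref{e1} for $K$ and \eqref{e2} for $\overline K$, with the Dirichlet integral replaced by
$$\mathcal D_\vps(f)=\int\big(\vps^2(\partial_sf)^2+|D_yf|^2\big).$$

To prove (i), note that dropping $\partial_sf$ gives $T_\vps\le T_0$. Divide $[\alpha,\beta]$ into $n$ equal closed intervals $I_j$, and let $L_j$ be the projection of $\overline K\cap(I_j\times\R^3)$ onto $\R^3$. The cylinders $I_j\times L_j$ cover $\overline K$. By subadditivity of capacity, and by using test functions of the form $\chi(s)f(y)$ for each cylinder, we get
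$$\limsup_{\vps\downarrow0}C_\vps\le\sum_{j=1}^n|I_j|\,\cp(L_j).$$
As $n\to\infty$ the right-hand side tends to $C_0$ by bounded convergence. This proves (i).

To prove (ii) we first bound the gain in capacity from below. Let $\mu_s$ be the equilibrium measure of $\overline{K_s}$ for the kernel $(4\pi|y|)^{-1}$, see \cite{L}. Its mass and its energy both equal $\mathfrak c(s)$, and it depends weakly continuously on $s\in(\alpha,\beta)$. Let $\mu=\mu_s(dy)\,ds$, and
$$\mathcal I_\vps=(2\pi)^{-4}\int_{\R\times\R^3}\frac{|\hat\mu(\xi,\eta)|^2}{\vps^2\xi^2+|\eta|^2}\,d\xi\,d\eta,\qquad\vps\ge0.$$
Plancherel's theorem in $s$ gives $\mathcal I_0=C_0$. If $f$ is admissible for $\overline K$ in \eqref{e2}, then by Parseval's formula and the Cauchy--Schwarz inequality,
$$C_0^2\le\Big(\int f\,d\mu\Big)^2\le\mathcal D_\vps(f)\,\mathcal I_\vps.$$
Hence $C_\vps\ge C_0^2/\mathcal I_\vps\ge C_0+(\mathcal I_0-\mathcal I_\vps)$. The substitution $\eta=\vps\zeta$ gives
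$$\frac{\mathcal I_0-\mathcal I_\vps}\vps=(2\pi)^{-4}\int_{\R\times\R^3}\frac{\xi^2\,|\hat\mu(\xi,\vps\zeta)|^2}{|\zeta|^2(\xi^2+|\zeta|^2)}\,d\xi\,d\zeta.$$
Since $\hat\mu(\xi,0)=\hat{\mathfrak c}(\xi)$, Fatou's lemma yields
\begin{equation}\label{e19}
\liminf_{\vps\downarrow0}\frac{C_\vps-C_0}\vps\ge\sigma:=\frac1{8\pi^2}\int_\R|\xi|\,|\hat{\mathfrak c}(\xi)|^2\,d\xi\in(0,\infty].
\end{equation}
The number $\sigma$ is a constant multiple of $\iint_{\R^2}(\mathfrak c(s)-\mathfrak c(s'))^2|s-s'|^{-2}\,ds\,ds'$. Let $\varrho(s)=\min\{s-\alpha,\beta-s\}$. Restricting $s'$ to the complement of $(\alpha,\beta)$, we see that
\begin{equation}\label{e20}
\sigma<\infty\quad\Longrightarrow\quad\int_\alpha^\beta\frac{\mathfrak c^2}{\varrho}<\infty.
\end{equation}

We next bound the loss in torsion from above. Let $u(s,y)=u_{K_s}(y)$. A homothety with centre $X_0\in\overline K$ and ratio $r\in(0,1]$ maps each section of $K$ into a section of $K$. By the maximum principle,
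$$u\big(X_0+r(X-X_0)\big)\ge r^2u(X),\qquad X\in\R^4.$$
Differentiating at $r=1$ gives $(X-X_0)\cdot Du\le2u$ in the sense of distributions. We use this for a point $X_0$ with first coordinate $\alpha$, and for one with first coordinate $\beta$. It follows that $\partial_su$ is a function on $(\alpha,\beta)\times\R^3$, and that
$$\varrho\,|\partial_su|\le2u+\diam(K)\,|D_yu|.$$
Since $\int|D_yu|^2dy=\mathfrak t(s)$ and $\int u^2dy\le C\mathfrak t(s)$, we obtain $\int(\partial_su)^2dy\le C\mathfrak t/\varrho^2$.

Let $\chi=\min\{1,(\varrho/\vps-1)_+\}$. The function $\chi u$ is in $H^1(\R^4)$ and vanishes outside the convex set $K$, so it is in $H_0^1(K)$. Therefore
$$T_\vps\ge2\int\chi u-\mathcal D_\vps(\chi u)\ge T_0-C\int_\alpha^\beta\mathfrak t\,\min\{1,\vps^2/\varrho^2\}.$$
The de Saint-Venant and isocapacitary inequalities in $\R^3$ give $\mathfrak t\le C\mathfrak c^5$. Since $\mathfrak c$ is bounded,
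\begin{equation}\label{e21}
0\le\frac{T_0-T_\vps}\vps\le C\int_\alpha^\beta\frac{\mathfrak c^2}\varrho\,\min\Big\{\frac\varrho\vps,\frac\vps\varrho\Big\}.
\end{equation}
The right-hand side of \eqref{e21} is bounded as $\vps\downarrow0$, again because $\mathfrak c$ is bounded. In particular $T_\vps\to T_0$. If $\sigma<\infty$, then the right-hand side tends to $0$ by \eqref{e20} and dominated convergence. So, whether $\sigma$ is finite or not, \eqref{e19} and \eqref{e21} show that
$$C_\vps T_\vps-C_0T_0=(C_\vps-C_0)T_\vps-C_0(T_0-T_\vps)>0$$
for all small $\vps$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{the3}]
Let $(\Om_n)$ be a maximising sequence with $G_1(\Om_n)\ge G_1(B_1)$. We place each $\Om_n$ as in \eqref{e3}, and scale it so that $a_4=1$. Theorem 1 in \cite{vdBM} asserts that $a_{d-2}/a_d$ is bounded along such a sequence by a constant depending only on $d$. Hence $a_2$ and $a_3$ are bounded. We claim that $a_1$ is bounded as well.

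If not, then $\vps_n=1/a_1\to0$ along a subsequence. We have $\Om_n=K_n^{\vps_n}$, where $K_n\in\mathfrak C_4$, and $B_{1/4}\subset K_n\subset B_R$ with $R$ independent of $n$. Passing to a further subsequence, there are $K\in\mathfrak C_4$ and $\eta_n\to0$ such that
$$(1-\eta_n)K\subset K_n\subset(1+\eta_n)K.$$
The same inclusions hold for $K^{\vps_n}$ and $\Om_n$. By monotonicity and scaling, $G_1(\Om_n)\le(1+o(1))G_1(K^{\vps_n})$. Lemma \ref{lem3}(i) now gives
$$\sup\{G_1(\Om)\ :\ \Om\in\mathfrak C_4\}\le G^0(K),$$
which contradicts Lemma \ref{lem3}(ii). This proves the claim.

By Blaschke's selection theorem, a subsequence of $(\Om_n)$ converges to an element of $\mathfrak C_4$. By continuity this element is a maximiser. Finally, the claim applies to any sequence of maximisers, and $\diam(\Om_n)/r(\Om_n)\le8a_1$ by \eqref{e3}. This gives the uniform bound.
\end{proof}

\end{document}
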